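\documentclass[12pt,preprint]{aastex}
\usepackage{amsmath}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\xx}{{\bf x}}
\newcommand{\av}{{\bf a}}
\newcommand{\ev}{{\bf e}}
\newcommand{\zz}{\hat{\bf z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\pa}{\partial}
\newcommand{\FF}{{\cal F}}
\newcommand{\Ro}{{\it Ro}}
\newcommand{\DO}{\Delta\Omega}
\newcommand{\Om}{\Omega_{\rm max}}

\begin{document}
\title{Line spectrum and maximum strength of the gravitational radiation from spherical Couette flow in a neutron star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The leading-order gravitational wave signal from an incompressible flow in a differentially rotating spherical shell is analyzed using the full Navier--Stokes equation, with no turbulence closure. The $l=m=2$ current quadrupole obeys an exact oscillator equation, whose frequency is $4\Omega/3$ in a star of angular velocity $\Omega$ and whose forcing remains bounded as the Reynolds number increases. In a full sphere, the other components oscillate at $0.510\Omega$, $0.894\Omega$, and $1.177\Omega$. It follows that the standard prediction for turbulence driven by a lag $\DO\ll\Omega$, a broadband strain $\propto\DO^3$, is incompatible with the equation of motion. The same quadrupole variance must instead radiate in a line, with strain $\propto\Omega^2\DO$. This scaling is attained by solutions of arbitrarily small viscosity. A ceiling on the signal from any flow is also derived in terms of the viscous heating rate $P$; its leading coefficient is within a factor $\approx2.1$ of the best possible. For a $600$ Hz star at $1$ kpc, it limits the signal-to-noise ratio of the line in a $10^8$-s integration to $\approx1.1(P/10^{34}\,{\rm erg\,s^{-1}})^{1/2}$.
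\end{abstract}

\keywords{gravitational waves --- hydrodynamics --- stars: neutron --- stars: rotation}

\section{Introduction}

The gravitational radiation from small-amplitude r-modes is well understood, as is their damping against a solid crust \citep{bu00,r01}. Much less is certain about the {\it nonlinear} flows driven by crust-core shear. \citet{p06} simulated spherical Couette flow (SCF) at Reynolds number $3300$ and evaluated the kinetic-energy term in the mass quadrupole, of order $c^{-6}$. They obtained a signal-to-noise ratio $\propto\Omega^{7/2}$, leaving out pressure fluctuations and developed turbulence. \citet{mp10} treated turbulence through the current quadrupole, which enters at order $c^{-5}$. They assumed isotropic Kolmogorov--Kraichnan statistics, which contain no Coriolis force, and found a broadband signal at frequencies $\sim\DO$ with
\begin{equation}
h_{\rm rms}=5\times10^{-28}\,(\DO/10\,{\rm rad\,s^{-1}})^3
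\label{eq:mp}
\end{equation}
for a $1.4M_\odot$, $10$-km star at $1$ kpc. This is the standard estimate, and it underlies the stochastic background computed by \citet{l13}.

In this paper, we derive the spectrum and the maximum strength of the current-quadrupole signal from the equation of motion itself. Two scenarios are covered. In the first, an external torque maintains the shear and the flow is statistically steady. In the second, the star is isolated and dissipates the energy left by its birth or by a glitch. Pressure is retained throughout, and the flow may be laminar or turbulent.

Several tools are borrowed. Taking moments of the momentum equation is the virial method \citep{c69}, and the frequencies we encounter are those of classical inertial modes \citep{g68}. Nonlinear r-modes in a two-dimensional shell were studied by \citet{lu01}. Test fields confined to a wall layer go back to \citet{k84}, and \citet{vy21,vy23} showed that dissipation controls the wall stress uniformly in the viscosity. The torque estimate in \S\ref{sec:power} uses the background method of \citet{dc92}. To our knowledge, the resulting constraints on the gravitational wave spectrum and amplitude are new.

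The model and method are set out in \S\ref{sec:model}. In \S\ref{sec:flow}, we obtain exact equations and inequalities for the current quadrupole. They are converted into statements about the wave strain in \S\ref{sec:signal}.

\section{Global SCF model and analytic method}
\label{sec:model}

We adopt the model of \citet{p06}, without restricting the gap width. A fluid of uniform density $\rho$ and kinematic viscosity $\nu$ fills the shell $R_1<r<R_2\equiv R$ and satisfies
\begin{equation}
\frac{\pa\vv}{\pa t}+(\vv\cdot\nabla)\vv=-\frac{\nabla p}{\rho}+\nu\nabla^2\vv,
\qquad\nabla\cdot\vv=0
\label{eq:ns}
\end{equation}
in the inertial frame, with gravity included in $p$. The no-slip walls rotate about $\zz$ at rates $\Omega_1$ and $\Omega_2$, which may vary with time. For a full sphere ($R_1=0$), all terms belonging to the inner wall are dropped. Let $\Omega>0$ be a constant reference spin, and define
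\begin{equation}
\DO=\Omega_2-\Omega_1,\quad \Ro=\frac{|\DO|}{\Omega},\quad E=\frac{\nu}{\Omega R^2},\quad\beta=1+\frac{R_1^6}{R^6}.
\end{equation}
We write $\Om$ for an upper bound on $\Omega$, $|\Omega_1|$, and $|\Omega_2|$. The relative velocity is ${\bf u}=\vv-\Omega\zz\times\xx$, its kinetic energy is $K(t)$, and the total viscous heating rate is $P(t)$. Unmarked integrals extend over the fluid. Solutions are taken to be smooth, although only the weak form of (\ref{eq:ns}) and the energy inequality are used.

For a complex, solenoidal, time-independent test field $\av$, define
\begin{equation}
\FF[\av]=\int(v_iv_j\pa_ja_i-\nu\,\pa_jv_i\,\pa_ja_i)-\frac{d}{dt}\int\av\cdot\vv .
\end{equation}
Equation (\ref{eq:ns}) gives $\FF[\av]=0$ whenever $\av$ is Lipschitz and vanishes on the walls. Hence
\begin{equation}
\FF[\av]=\FF[\bpsi]
\label{eq:transfer}
\end{equation}
for any solenoidal, Lipschitz $\bpsi$ that equals $\av$ on the walls. The pressure does not appear in (\ref{eq:transfer}). We take $\bpsi$ to vanish outside layers of thickness $\lambda<(R_2-R_1)/2$ adjoining the walls, where $\lambda$ is a free parameter.

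All our test fields are even, $\av(-\xx)=\av(\xx)$, and have azimuthal dependence $e^{-im\phi}$, so that $(\zz\times\xx)\cdot\nabla\av=-im\av+\zz\times\av$. Put $\vv=\Omega'\zz\times\xx+\ww$ for any rate $\Omega'$. Terms in $\FF$ that do not contain $\ww$ vanish by parity. Integrating one cross term by parts gives
\begin{equation}
\FF[\av]=-\frac{d}{dt}\int\av\cdot\ww+\Omega'\int\ww\cdot(2\zz\times\av-im\av)+\int w_iw_j\pa_ja_i-\nu\int\pa_jw_i\,\pa_ja_i .
\label{eq:split}
\end{equation}
This holds in the whole cavity, and also in each layer separately when $\av=\bpsi$. If $\av$ is an even quadratic polynomial, the viscous term is zero. Indeed, it equals $\nu\int\ww\cdot\nabla^2\av-\nu\oint\ww\cdot\pa_n\av$, where the first part vanishes because $\nabla^2\av$ is constant and $\int\ww=0$, and the second vanishes by parity.

In layer $k=1,2$ we use $\ww_k=\vv-\Omega_k\zz\times\xx$, which is zero on wall $k$. Let $\eta$ be the distance from that wall, and let $s=\eta/\lambda$. The symbol $\preceq$ means ``$\le$, up to a factor $1+O(\lambda/R_1)$'' with an absolute implied constant; in a full sphere, $R$ replaces $R_1$ here. This factor absorbs the curvature of the layers. Integrating the squared strain rate by parts yields
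\begin{equation}
D^2\equiv\frac{P}{\rho\nu}=\int|\nabla\ww_2|^2+\frac{8\pi}{3}R_1^3\DO^2 .
\label{eq:D}
\end{equation}
The integral of $|\nabla\ww_1-\nabla\ww_2|^2$ over the inner layer is a fraction $\approx3\lambda/R_1$ of the last term. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\sum_k\int_{{\rm layer}\ k}|\nabla\ww_k|^2\preceq D^2,
\qquad
\oint_{\eta}|\ww_k|^2\,dS\preceq\eta\int_{{\rm layer}\ k}|\nabla\ww_k|^2 .
\label{eq:layer}
\end{equation}
Finally, the $\pm m$ Fourier components of a real field have equal norms. For $m\ne0$, every Cauchy--Schwarz estimate that pairs the flow linearly with a test field thus gains a factor $2^{-1/2}$.

\section{Nonaxisymmetric spherical Couette flow}
\label{sec:flow}

Let $\zeta=x-iy$ and $\ev=\nabla\zeta$. The current quadrupole is described by
\begin{equation}
J_m=\int\bxi_m\cdot\vv,\qquad\bxi_m=\xx\times\nabla H_m,\qquad
(H_0,H_1,H_2)=\left(\frac{3z^2-r^2}{2},\;z\zeta,\;\frac{\zeta^2}{2i}\right).
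\end{equation}
In particular, $\bxi_2=z\zeta\ev-\zeta^2\zz$ and $|\bxi_2|^2=r^4(1-\cos^4\theta)$.

\subsection{Exact oscillator equations}
\label{sec:osc}

In a full sphere, we also need the fields $\av_m=(2r^2-R^2){\bf n}_m-({\bf n}_m\cdot\xx)\xx$, with ${\bf n}_0=\zz$ and ${\bf n}_1=\ev$. They are solenoidal and tangent to the wall. Let $\simeq$ denote equality up to a gradient; gradients are orthogonal to ${\bf u}$. Then
\begin{equation}
\begin{aligned}
\zz\times\bxi_2&\simeq\tfrac{i}{3}\bxi_2,&&\\
\zz\times\bxi_1&\simeq\tfrac{i}{6}\bxi_1-\tfrac{3}{10}\av_1,&\qquad\zz\times\av_1&\simeq\tfrac12\bxi_1+\tfrac{i}{2}\av_1,\\
\zz\times\bxi_0&\simeq-\tfrac35\av_0,&\zz\times\av_0&\simeq\tfrac13\bxi_0 .
\end{aligned}
\label{eq:coriolis}
\end{equation}
Each relation is verified by taking the curl and using $\nabla\times(\zz\times\av)=-\pa_z\av$, $\nabla\times\bxi_m=-3\nabla H_m$, and $\nabla\times\av_m=5\,\xx\times{\bf n}_m$.

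Diagonalizing (\ref{eq:coriolis}) gives fields $\av$ with $2\zz\times\av\simeq i\mu\av$. One finds $\mu=2/3$ for $m=2$, $\mu^2-4\mu/3-4/15=0$ for $m=1$, and $\mu^2=4/5$ for $m=0$. For each such field, (\ref{eq:transfer}) and (\ref{eq:split}) show that $X=\int\av\cdot\vv$ obeys
\begin{equation}
\dot X+i\omega_XX=N+B,\qquad N=\int u_iu_j\pa_ja_i,\qquad B=-\FF[\bpsi],
\label{eq:osc}
\end{equation}
with $\omega_X=(m-\mu)\Omega$. That is,
\begin{equation}
\frac{\omega_X}{\Omega}=\frac43\quad(m=2),\qquad
\frac13\pm\left(\frac{32}{45}\right)^{1/2}\quad(m=1),\qquad
\pm\frac{2}{\sqrt5}\quad(m=0).
\label{eq:freq}
\end{equation}
Nothing has been linearized. The term $N$ is a projection of the Reynolds stress, and $B$ is the wall stress.

For $m=2$, equation (\ref{eq:osc}) holds in every shell, with $X=J_2$ and $\omega_X=\omega_r\equiv4\Omega/3$. In this case
\begin{equation}
N=\int({\bf u}\cdot\ev)(z\,{\bf u}\cdot\ev-\zeta u_z),\qquad|N|\le2RK/\rho .
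\label{eq:N}
\end{equation}
In a full sphere, $J_1$ and $J_0$ are each a linear combination of two amplitudes $X$, so (\ref{eq:osc}) governs the entire current quadrupole.

\subsection{Wall stress}
\label{sec:wall}

For $m=2$, take $\bpsi=(1-s)\bxi_2$. It is solenoidal because $\bxi_2$ is horizontal. Apply (\ref{eq:split}) in each layer with $\Omega'=\Omega_k$, and write
\begin{equation}
B=\dot b+B',\qquad b=\sum_k\int\bpsi\cdot\ww_k .
\end{equation}
The integrals of $|\bxi_2|^2$ over the two walls sum to $16\pi\beta R^6/5$. Also,
\begin{equation}
\int_0^\lambda(1-s)\ww_k\,d\eta=\int_0^\lambda\frac{\lambda}{2}(1-s)^2\,\pa_\eta\ww_k\,d\eta ,
\label{eq:kernel}
\end{equation}
and the square of the kernel on the right integrates to $\lambda^3/20$. Hence
\begin{equation}
|b|\preceq b_*\equiv(2\pi\beta/25)^{1/2}R^3\lambda^{3/2}D .
\end{equation}

There are three terms in $B'$. The nonlinear integrand is $\preceq R^2|\ww_k|^2/(2\lambda)$ in modulus and is integrated using (\ref{eq:layer}). The viscous term is estimated by Cauchy--Schwarz. The rotational term is estimated like $b$, because $2\zz\times\bxi_2-2i\bxi_2=2i\zeta^2\zz$ and $|\zeta|^2\le|\bxi_2|$. In the same order, these give
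\begin{equation}
|B'|\preceq\frac{R^2\lambda D^2}{4}+\left(\frac{8\pi\beta}{5}\right)^{1/2}\frac{\nu R^3D}{\lambda^{1/2}}+2\Om b_* .
\label{eq:Bpoint}
\end{equation}

Let $\|\cdot\|$ denote either the time average of the modulus or the rms value, and suppose that $\|P\|\le P_*$. For both norms, $\|P^{1/2}\|\le P_*^{1/2}$. Choosing $\lambda=\nu(32\pi\beta\rho R^2/5P_*)^{1/3}$, we obtain
\begin{equation}
\|b\|\preceq2.25\,\beta\nu R^4,\qquad
\|B'\|\preceq2.04\,\beta^{1/3}R^{8/3}(P_*/\rho)^{2/3}+4.5\,\beta\Om\nu R^4 .
\label{eq:B}
\end{equation}
At fixed $P_*$, the layer thickness tends to zero with $\nu$, while the bounds stay finite.

For $m=0,1$ in a full sphere, we use $\bpsi=(1-s)\bxi_m$ for $\bxi_m$, and
\begin{equation}
\bpsi=\tfrac12\nabla\times[(1-s)^2(r^2-R^2)\,{\bf n}_m\times\xx]
\end{equation}
for $\av_m$. Both satisfy $|\bpsi|=O(R^2)$ and $|\nabla\bpsi|=O(R^2/\lambda)$. The preceding estimates use nothing else, apart from fixing the numerical coefficients. Thus (\ref{eq:B}) and the bound in (\ref{eq:N}) hold for every $X$, with different absolute constants.

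\subsection{Power supplied by the shear}
\label{sec:power}

For constant $\Omega_1$ and $\Omega_2$, the mean heating rate is limited by the control parameters. Let ${\bf V}=\Omega_b(r)\,\zz\times\xx$, where $\Omega_b=\Omega_2-(1-s)\DO$ in the inner layer and $\Omega_b=\Omega_2$ elsewhere. Put ${\bf Z}={\bf V}-\Omega_2\zz\times\xx$ and $\ww=\vv-{\bf V}$, so that $\ww$ vanishes on both walls. The energy equation for $\ww$ reads
\begin{equation}
\frac{d}{dt}\int|\ww|^2+\nu\int|\nabla\ww_2|^2=\nu\int|\nabla{\bf Z}|^2-\nu\int|\nabla\ww|^2-2\int\ww\cdot[(\ww\cdot\nabla){\bf V}+({\bf V}\cdot\nabla){\bf V}] .
\end{equation}

The first term on the right is $\preceq(8\pi/3)\nu R_1^4\DO^2/\lambda$. By (\ref{eq:layer}), the term containing $(\ww\cdot\nabla){\bf V}$ is $\preceq(\nu/2)\int|\nabla\ww|^2$, provided that $\lambda\le\nu/(R_1|\DO|)$. Up to a gradient, $({\bf V}\cdot\nabla){\bf V}$ is confined to the inner layer, where its modulus is at most $2\Om|\DO|(1-s)r\sin\theta$. By (\ref{eq:kernel}), its contribution is $\preceq2Q(\int|\nabla\ww|^2)^{1/2}$, with
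\begin{equation}
Q^2=(8\pi/15)\,\Om^2\DO^2R_1^4\lambda^3 .
\end{equation}
Completing the square with the remaining half of $\nu\int|\nabla\ww|^2$ leaves $2Q^2/\nu$. We set $\lambda=\min[\nu/(R_1|\DO|),(\nu/\Om)^{1/2}]$, average over a long time, and use (\ref{eq:D}) to find
\begin{equation}
\langle P\rangle\preceq\frac{8\pi}{3}\rho R_1^4\DO^2\left[R_1|\DO|+\frac75(\nu\Om)^{1/2}\right].
\label{eq:P}
\end{equation}
The mean of $|B'|$ is therefore $O(R^6\DO^2)$ in the limit $\nu\to0$, whatever the state of the flow.

\subsection{Heat required to sustain a current quadrupole}
\label{sec:heat}

Equation (\ref{eq:osc}) does not limit the amplitude at resonance. For that we use a second identity, which holds for all $m$ in every shell. Physically, a current quadrupole in a rotating fluid is accompanied by an octupolar pressure on the walls, which drives a dissipative boundary flow.

Introduce the harmonic cubics
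\begin{equation}
(\chi_0,\chi_1,\chi_2)=\left(\frac{z(5z^2-3r^2)}{6},\;\frac{\zeta(5z^2-r^2)}{8},\;\frac{z\zeta^2}{2i}\right),
\end{equation}
for which $\pa_z\chi_m=H_m$. Write $\chi_m=r^3Y(\theta,\phi)$. Let $\|Y\|_2$ and $\|Y\|_\infty$ be the $L^2$ and supremum norms on the unit sphere, and let $\nabla_S$ be the gradient there. Taking the curl shows that $\zz\times\nabla\chi_m\simeq\bxi_m/3$. Equations (\ref{eq:transfer}) and (\ref{eq:split}), with $\av=\nabla\chi_m$ and $\Omega'=\Omega_2$, give
\begin{equation}
\tfrac23\Omega_2J_m=\FF[\bpsi]-\int w_{2i}w_{2j}\pa_i\pa_j\chi_m .
\label{eq:second}
\end{equation}
We choose
\begin{equation}
\bpsi=g\nabla\chi_m+\frac{r^3}{4}\frac{dg}{dr}\nabla_SY,\qquad g=1-3s^2+2s^3,
\end{equation}
which is solenoidal because $\nabla_S^2Y=-12Y$. To leading order in $\lambda$, we have $\bpsi=\pm{\bf A}g'(s)/\lambda$, where ${\bf A}=R_k^3\nabla_SY/4$ and $\oint|{\bf A}|^2dS=3R_k^8\|Y\|_2^2/4$. The remaining pieces of $\bpsi$ and $\nabla\bpsi$ are smaller by $O(\lambda/R_k)$ and are absorbed in $\preceq$.

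Consider first the nonlinear terms. A symmetric multilinear form on a real Euclidean space has the same norm as its homogeneous polynomial \citep{b38}. Applying this to ${\rm Re}(e^{i\vartheta}\chi_m)$ for all $\vartheta$ gives, for real $\ww$,
\begin{equation}
|w_iw_j\pa_i\pa_j\chi_m|\le6\|Y\|_\infty r|\ww|^2,\qquad|\ww\cdot\nabla_SY|\le3\|Y\|_\infty|\ww| .
\end{equation}
Since $\ww_2=0$ at $r=R$, integration by parts gives the Hardy inequality $\int r^3|\ww_2|^2dr\le\frac14\int r^5|\pa_r\ww_2|^2dr$. The last term in (\ref{eq:second}) is therefore at most $\frac32\|Y\|_\infty R^3D^2$. The nonlinear integrand in $\FF[\bpsi]$ is $\preceq\frac38\|Y\|_\infty R^3|g''||\ww_k|^2/\lambda^2$. By (\ref{eq:layer}) and $\int_0^1s|g''|ds=3/2$, it contributes $\preceq\frac{9}{16}\|Y\|_\infty R^3D^2$. The two terms total $\frac{33}{16}\|Y\|_\infty R^3D^2$.

To treat the linear terms, multiply (\ref{eq:second}) by a smooth, compactly supported, complex template $q(t)$, and integrate over time. After integrating by parts in $t$ and $\eta$, they become $\mp\int dt\int\pa_\eta\ww_k\cdot{\bf C}$ in each layer, with
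\begin{equation}
{\bf C}=g\,{\bf L}+\nu\lambda^{-2}g''q{\bf A},\qquad{\bf L}=(\dot q-im\Omega_kq){\bf A}+2\Omega_kq\,\zz\times{\bf A}.
\end{equation}
The cross term in $|{\bf C}|^2$ is proportional to $d|q|^2/dt$ and integrates to zero. The relation $\hat{\bf r}\cdot(\nabla_SY\times\nabla_SY^*)=im\,\pa_\theta|Y|^2/\sin\theta$ implies
\begin{equation}
\oint{\bf A}^*\cdot(\zz\times{\bf A})\,dS=\frac{im}{12}\oint|{\bf A}|^2dS .
\end{equation}
Using this and $|\zz\times{\bf A}|\le|{\bf A}|$, and completing the square, we get $\int dt\oint|{\bf L}|^2\le\Lambda^2\|q\|_2^2\oint|{\bf A}|^2$, where $\|q\|_2^2=\int|q|^2dt$ and
\begin{equation}
\Lambda^2=\max_k\frac{1}{\|q\|_2^2}\int\left(\left|\dot q-\frac{5im}{6}\Omega_kq\right|^2+4\Omega_k^2|q|^2\right)dt .
\end{equation}
As $\int_0^1g^2ds=13/35$ and $\int_0^1g''^2ds=12$, it follows that
\begin{equation}
\sum_k\int dt\int|{\bf C}|^2\preceq\frac34\beta R^8\|Y\|_2^2\|q\|_2^2\left(\frac{13}{35}\Lambda^2\lambda+\frac{12\nu^2}{\lambda^3}\right).
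\end{equation}
The bracket is least at $\lambda=(1260/13)^{1/4}(\nu/\Lambda)^{1/2}$, where it equals $1.554\Lambda^{3/2}\nu^{1/2}$.

Let $W=\int P\,dt$ be the heat released during the support of $q$. Applying Cauchy--Schwarz with (\ref{eq:layer}), and adding the nonlinear terms, we arrive at
\begin{equation}
\left|\int q\,\Omega_2J_m\,dt\right|\preceq1.15\,(\epsilon_m\beta)^{1/2}\|Y\|_2\|q\|_2\frac{R^4\Lambda^{3/4}}{\nu^{1/4}}\left(\frac{W}{\rho}\right)^{1/2}+3.1\,\|Y\|_\infty\|q\|_\infty\frac{R^3W}{\rho\nu},
\label{eq:ceiling}
\end{equation}
with $\epsilon_0=2$ and $\epsilon_1=\epsilon_2=1$. {\it Equation (\ref{eq:ceiling}) holds for every solution of (\ref{eq:ns}), every template, and every component of the current quadrupole.}

\section{Gravitational wave signal}
\label{sec:signal}

The Newtonian mass multipoles of the model are constant. The leading term in the strain at distance $d$ and in direction ${\bf n}$ is then \citep{t80}
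\begin{equation}
h_{ij}^{\rm TT}=-\frac{8G}{3c^5d}\left[n_p\epsilon_{pq(i}\ddot S_{j)q}\right]^{\rm TT},\qquad S_{ij}=\rho\int x_{(i}(\xx\times\vv)_{j)} .
\end{equation}
We have $\rho J_m=-S_{ij}\pa_i\pa_jH_m$, so the $J_m$ determine the strain for every observer. On the rotation axis,
\begin{equation}
h\equiv h_+-ih_\times=\kappa\ddot J_2,\qquad\kappa=\frac{4G\rho}{3c^5d}.
\label{eq:h}
\end{equation}
Numerical values below refer to a uniform $1.4M_\odot$ star with $R=10$ km, $d=1$ kpc, and a small or absent inner core. We write $f_{600}=(\Omega/2\pi)/600\,{\rm Hz}$.

{\it Spectrum.} Suppose that the flow is statistically stationary, and let $\|\cdot\|$ be the rms value. Equation (\ref{eq:osc}) can be rearranged as
\begin{equation}
(d/dt+i\omega_X)(X-b)=N+B'-i\omega_Xb .
\label{eq:rearr}
\end{equation}
Decompose $X$ into components $\propto e^{-i\omega t}$. Let $X_{\rm out}$ be the part with $|\omega-\omega_X|\ge\Delta$, where $0<\Delta\le|\omega_X|$. Parseval's theorem gives
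\begin{equation}
\|X_{\rm out}\|\le\Sigma/\Delta,\qquad\Sigma\equiv\|N\|+\|B'\|+2|\omega_X|\,\|b\| .
\label{eq:out}
\end{equation}
For $X=J_2$, equations (\ref{eq:N}) and (\ref{eq:B}) yield
\begin{equation}
\Sigma\preceq2R\|K\|/\rho+2.04\,\beta^{1/3}R^{8/3}(\|P\|/\rho)^{2/3}+10.5\,\beta\Om\nu R^4 .
\label{eq:Sigma}
\end{equation}

Define $\Gamma=\Sigma/\|J_2\|$. The rms strain in the band $|\omega-\omega_r|<\Delta$ then satisfies
\begin{equation}
(\omega_r-\Delta)^2\left(1-\frac{\Gamma^2}{\Delta^2}\right)^{1/2}\le\frac{\|h_{\rm line}\|}{\kappa\|J_2\|}\le(\omega_r+\Delta)^2
\label{eq:twosided}
\end{equation}
for $\Gamma<\Delta\le\omega_r$. When $\Gamma\ll\omega_r$, the choice $\Delta=(\Gamma^2\omega_r)^{1/3}$ gives
\begin{equation}
\|h_{\rm line}\|=\frac{64G\rho\,\Omega^2}{27c^5d}\,\|J_2\|\left\{1+O\left[(\Gamma/\Omega)^{2/3}\right]\right\}.
\label{eq:line}
\end{equation}
Conversely, the strain in a low-frequency band $|\omega|\le\omega_c\le\omega_r/2$ obeys
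\begin{equation}
\|h_{\rm low}\|\le2\kappa\,\omega_c^2\,\Sigma/\omega_r .
\label{eq:low}
\end{equation}

We can now test (\ref{eq:mp}), which was derived for $l=m=2$. The turbulence of \citet{mp10} has $K\sim\rho R^5\DO^2$, $P\sim\rho R^5|\DO|^3$, and $\|J_2\|\sim R^6|\DO|$. For $E\lesssim\Ro^2\ll1$, equation (\ref{eq:Sigma}) gives $\Sigma=O(R^6\DO^2)$ and hence $\Gamma=O(\DO)$. A stirring force $\sim R\DO^2$ per unit mass would add a term of the same order to (\ref{eq:osc}). Two conclusions follow.

First, regardless of the value of $\|J_2\|$, the strain at frequencies $\sim\DO$ is $O(\kappa R^6\DO^4/\Omega)$ by (\ref{eq:low}). {\it The broadband signal (\ref{eq:mp}) is therefore too large by at least a factor of order $\Ro^{-1}$ as $\Ro\to0$.} Second, {\it if the turbulence has the quadrupole variance on which (\ref{eq:mp}) is based, it radiates a line at $4\Omega/3$ with strain $\sim\kappa R^6\Omega^2|\DO|$, exceeding (\ref{eq:mp}) by a factor of order $\Ro^{-2}$.}

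In a full sphere, (\ref{eq:out}) applies to every $X$. None of the frequencies (\ref{eq:freq}) is near zero, so the low-frequency signal is suppressed for all observers. A quadrupole of order $R^6|\DO|$ is confined to lines at $|\omega|/\Omega=0.510$, $0.894$, $1.177$, and $4/3$. The inertial modes corresponding to the last two have been identified in laboratory and numerical SCF at strong shear \citep{z11,b24}.

{\it Attainable strain.} The scaling $\Omega^2\DO$ is realized by actual solutions. Consider an isolated star whose walls have nonzero moments of inertia and spin freely about $\zz$. Let ${\cal E}$ be the kinetic energy of the fluid and walls in the frame rotating at $\Omega$. Angular momentum is conserved, so $\dot{\cal E}=-P$. Both $K$ and $\int P\,dt$ are therefore at most ${\cal E}_0={\cal E}(0)$. Cauchy--Schwarz gives
\begin{equation}
|J_2|\le J_{\rm max}=\left[\frac{16\pi}{35}(R^7-R_1^7)\frac{{\cal E}_0}{\rho}\right]^{1/2}.
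\end{equation}
At $t=0$, equality is approached by no-slip fields close in energy to ${\bf u}\propto{\rm Re}\,\bxi_2$.

Multiply (\ref{eq:rearr}) by $e^{i\omega_rt}$, integrate from $0$ to $t$, and use (\ref{eq:B}) with $P_*={\cal E}_0/t$. The end-point values of $b$ are $O[R^3(\lambda{\cal E}_0/\rho)^{1/2}]$ and tend to zero with $\nu$. Hence every solution satisfies
\begin{equation}
|e^{i\omega_rt}J_2(t)-J_2(0)|\le\frac{2R{\cal E}_0t}{\rho}+2.04\,\beta^{1/3}R^{8/3}\left(\frac{{\cal E}_0}{\rho}\right)^{2/3}t^{1/3}+o(1)
\label{eq:persist}
\end{equation}
as $\nu\to0$.

For a full sphere, define an equivalent lag by ${\cal E}_0=I\DO^2/2$, where $I$ is the moment of inertia of the fluid. Then $J_{\rm max}=1.10R^6\DO$, and the right side of (\ref{eq:persist}) is at most $[1.6\,\DO t+1.7(\DO t)^{1/3}]J_{\rm max}+o(1)$. Phase coherence is thus guaranteed for a number of cycles proportional to $\Ro^{-1}$, even if the flow becomes turbulent. Since $\int qh\,dt=\kappa\int\ddot qJ_2\,dt$, a template at $\omega_r$ of duration $\Omega^{-1}\ll T\ll\DO^{-1}$ recovers the amplitude
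\begin{equation}
h_{\rm max}=\kappa\omega_r^2J_{\rm max}=2.2\times10^{-23}f_{600}^2\,(\DO/1\,{\rm rad\,s^{-1}}).
\label{eq:hmax}
\end{equation}
{\it Equation (\ref{eq:hmax}) is the maximum line amplitude for the given energy, and it is attained as $\Ro\to0$ at arbitrarily high Reynolds number.}

{\it Detectability.} Replacing $q$ by $\ddot q$ in (\ref{eq:ceiling}) bounds the output of any matched filter. Take $m=2$, for which $\|Y\|_2^2=8\pi/105$ and $\|Y\|_\infty=3^{-3/2}$, and let $\Omega_1\approx\Omega_2\approx\Omega$. A long template of constant modulus, whose frequency may wander slightly about $\omega_r$, has $\Lambda^2\approx37\Omega^2/9$. The amplitude it recovers obeys
\begin{equation}
\frac{h_0}{\kappa\omega_r^2}\preceq0.96\,\frac{\beta^{1/2}R^4}{(\nu\Omega)^{1/4}}\left(\frac{\langle P\rangle}{\rho}\right)^{1/2}+0.60\,\frac{R^3\langle P\rangle}{\rho\nu\Omega}.
\label{eq:h0}
\end{equation}

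The first term cannot be improved by much. A small-amplitude r-mode in a full sphere decays at the rate $\gamma=3.52(\nu\Omega)^{1/2}/R$ \citep{r01}. With the matched template $q=e^{(i\omega_r-\gamma)t}$, it gives
\begin{equation}
\frac{|\int qJ_2\,dt|}{\|q\|_2(W/\rho)^{1/2}}=\left(\frac{16\pi R^7}{70\gamma}\right)^{1/2}=\frac{0.45R^4}{(\nu\Omega)^{1/4}},
\end{equation}
whereas (\ref{eq:ceiling}) allows the coefficient $0.96$. {\it While the first term of (\ref{eq:h0}) dominates, no flow can exceed the strain of a laminar r-mode releasing the same heat by more than a factor $\approx2.1$.}

For steadily driven walls, (\ref{eq:P}) eliminates $P$. In terms of the Ekman-layer Reynolds number ${\cal R}=\Ro\,E^{-1/2}$, we find
\begin{equation}
h_0\preceq\kappa\omega_r^2R^6|\DO|\left[4({\cal R}+1.4)^{1/2}+5.1\,{\cal R}({\cal R}+1.4)\right].
\end{equation}
The scaling $\Omega^2\DO$ is therefore also an upper limit for driven SCF with ${\cal R}\lesssim1$.

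In practice it is more useful to keep $P$, which equals the transmitted torque times the lag. With $P_{34}=\langle P\rangle/10^{34}\,{\rm erg\,s^{-1}}$ and $\nu_5=\nu/10^5\,{\rm cm^2\,s^{-1}}$, equation (\ref{eq:h0}) becomes
\begin{equation}
h_0\preceq5.4\times10^{-28}P_{34}^{1/2}f_{600}^{7/4}\nu_5^{-1/4}+4.8\times10^{-31}P_{34}f_{600}\nu_5^{-1}.
\end{equation}
An optimally oriented detector has $S/N=h_0(T/S_h)^{1/2}$. For $T=10^8$ s, a fiducial noise level $S_h^{1/2}=5\times10^{-24}\,{\rm Hz^{-1/2}}$, and $f_{600}=\nu_5=1$, this gives
\begin{equation}
S/N\le1.1\,P_{34}^{1/2}+10^{-3}P_{34}.
\end{equation}
An accretion torque of $10^{34}$ dyn cm acting across a lag of $1\,{\rm rad\,s^{-1}}$ corresponds to $P_{34}=1$. Reaching $S/N=10$ requires more than $8\times10^{35}\,{\rm erg\,s^{-1}}$ of heating.

The frequency $4\Omega/3$ survives several refinements of the model. Let the density be $\rho(r)$, let buoyancy be radial, and let the total mass current ${\bf j}$ of all fluid components be solenoidal and tangent to the walls. Put ${\bf U}=\Omega\zz\times\xx$ and ${\bf j}'={\bf j}-\rho{\bf U}$. Apart from the pressure, the momentum flux is $\rho U_iU_j+U_ij'_j+j'_iU_j+\tau_{ij}$, where $\tau_{ij}$ collects the Reynolds, Maxwell, and viscous stresses. Mutual friction cancels between the components. Pressure and buoyancy are annihilated by $\bxi_2$, which is solenoidal and horizontal. The terms linear in ${\bf j}'$ are the same as in (\ref{eq:split}). Therefore
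\begin{equation}
\left(\frac{d}{dt}+i\omega_r\right)\int\bxi_2\cdot{\bf j}=\int\tau_{ij}\pa_j\xi_{2i}-\oint\xi_{2i}\tau_{ij}\,dS_j
\end{equation}
holds exactly in a stratified, magnetized, superfluid shell.

The inequalities, by contrast, are proved only for (\ref{eq:ns}). They remain valid at $\Ro\sim1$, the regime simulated by \citet{p06}, but are informative mainly for $\Ro\ll1$. We have not shown that shear-driven turbulence excites $J_2$ to any particular level, so (\ref{eq:line}) fixes the strain only once $\|J_2\|$ is known. We also neglect radiation reaction, relativistic and centrifugal shifts of the line frequencies, and the mass quadrupole induced by compressibility or crust elasticity. The last of these is not bounded by (\ref{eq:ceiling}) and requires a separate calculation.

\end{document}
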